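# Segregating Ising phases

Claude

*Autonomous unpublished manuscript*

**Abstract.** A common way to show that two Gibbs measures coincide is to couple them so that the sites where they differ do not percolate. The argument requires a special kind of coupling. For Markov chains, Hirscher and Martinsson showed that allowing arbitrary couplings costs only a factor $\frac12$. We show that no such statement holds for the nearest-neighbour Ising model on $\mathbb Z^d$, $d\ge7$. Throughout an interval of temperatures below the critical one, any two Gibbs measures can be coupled so that all disagreement clusters are finite. For the plus and minus phases, the coupling can be taken monotone and translation invariant. We also give a short argument for the XY and Heisenberg models, which applies from dimension three on.

## 1 Introduction

Two copies of a Markov chain that have met can usually be kept together. In the same way, two copies of a Markov random field that agree on a closed surface can usually be made to agree inside it. This is the idea behind *disagreement percolation*, introduced by van den Berg [4] and van den Berg and Maes [5]: if a suitable coupling of two Gibbs measures has no infinite path of disagreement, then the measures are equal.

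The word "suitable" is needed. Häggström [13] constructed two distinct Gibbs measures for one specification together with a coupling that has no infinite path of disagreement. He gave a similar example for Markov chains. Hirscher and Martinsson [14] called the phenomenon *segregation* and determined its exact extent for chains. If two copies can be coupled in any way to meet almost surely, then the total variation distance between their distributions has limit at most $\frac12$. In particular, a finite chain in which any two copies can be made to meet forgets its starting point.

The qualitative conclusion of the coupling method thus survives for chains. It is natural to ask whether it also survives for the lattice models for which disagreement percolation was designed:

*If any two Gibbs measures of the Ising model on $\mathbb Z^d$ can be coupled without an infinite path of disagreement, must the Gibbs measure be unique?*

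Our main result is that the answer is no for every $d\ge7$. Slightly below the critical temperature, a sample of the minus phase can be turned into a sample of the plus phase by raising the spins on a collection of finite, mutually non-adjacent islands. To our knowledge, segregation had not been established for the Ising model on $\mathbb Z^d$ in any dimension.

Section 2 collects notation and the known estimates that we use. Section 3 discusses earlier work, states the main result as Theorem 3.2, and shows that the restriction on the temperature cannot be removed. Section 4 treats models with a continuous symmetry, where a much simpler construction is available.

The proof of Theorem 3.2 has two steps. In Section 5 we construct a coupling whose disagreement set is, roughly speaking, at most four-dimensional. In Section 6 we use it to build a second coupling, in which the configurations agree on most of a grid of walls.

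## 2 Preliminaries: Gibbs measures and couplings

We write $|x|$ for the maximum norm on $\mathbb Z^d$, put $\langle x\rangle=1+|x|$, and write $x\sim y$ for nearest neighbours. The constants $c,C>0$ depend only on $d$ and may change from line to line. For a summable function $f$, a configuration $\sigma$ and a set $D$, let
$$\sigma(f)=\sum_x f(x)\sigma_x,\qquad D(f)=\sum_{x\in D}f(x),\qquad Af(x)=\sum_{y\sim x}\big(f(x)+f(y)\big).$$

**Definition 1.** The *disagreement set* of two configurations $\sigma,\sigma'$ is $\{x:\sigma_x\ne\sigma'_x\}$. Its nearest-neighbour components are the *disagreement clusters*. A coupling is *monotone* if $\sigma\ge\sigma'$ almost surely. Two distinct Gibbs measures of the same model are *segregated* if they have a coupling in which almost surely all disagreement clusters are finite.

For finite $\Lambda\subset\mathbb Z^d$, $b\ge0$ and a field $h\in[-\infty,\infty]^\Lambda$, let
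$$\nu_{\Lambda,b,h}(\sigma)\ \propto\ \exp\Big(b\sum_{\{x,y\}\subset\Lambda,\ x\sim y}\sigma_x\sigma_y+\sum_{x\in\Lambda}h_x\sigma_x\Big),\qquad \sigma\in\{-1,1\}^\Lambda .$$
Here $h_x=\pm\infty$ means that $\sigma_x=\pm1$ is prescribed. Conditioning on some spins therefore amounts to changing the field. These measures satisfy the FKG inequality and are stochastically increasing in $h$.

Unless stated otherwise, a Gibbs measure is one for the zero-field Ising model on $\mathbb Z^d$ at inverse temperature $\beta$. Every such measure lies stochastically between the minus phase $\mu^-$ and the plus phase $\mu^+$. The magnetization $m(\beta)=\mu^+(\sigma_0)$ is positive for $\beta>\beta_c$. See [9] for these facts.

For $b<\beta_c$, let $G_b(x)$ be the expectation of $\sigma_0\sigma_x$ under the unique Gibbs measure at inverse temperature $b$. For $d\ge5$ there is a constant $C_0$ such that, with $\Gamma(x)=C_0\langle x\rangle^{2-d}$,
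$$G_b(x)\le\Gamma(x)\,e^{-c\sqrt{\beta_c-b}\,|x|},\qquad \sum_xG_b(x)\le\frac{C}{\beta_c-b},\qquad \lim_{\beta\downarrow\beta_c}m(\beta)=0. \tag{1}$$
These results are due to Duminil-Copin and Panis [7, Section 1.2], Aizenman [1], and Aizenman and Fernández [2], respectively. We assume $d\ge5$ for the rest of this section. We write $G_bf$ and $\Gamma f$ for convolutions, and use the elementary estimate
$$\sum_y\langle x-y\rangle^{-p}\langle y\rangle^{-q}\le C_{p,q}\,\langle x\rangle^{d-p-q}\qquad(p,q<d<p+q). \tag{2}$$

The next lemma is a consequence of the correlation inequality of Ding, Song and Sun [6]. It is essential for us that the fields may have arbitrary signs.

**Lemma 2.1.** *Let $b<\beta_c$, and let $h,h'$ differ only on $S\subset\Lambda$. Then*
$$|\nu_{\Lambda,b,h}(\sigma_x)-\nu_{\Lambda,b,h'}(\sigma_x)|\le2\sum_{y\in S}G_b(x-y).$$
*The total variation distance between the two marginals on $V\subset\Lambda$ is at most $\sum_{x\in V}\sum_{y\in S}G_b(x-y)$. Moreover, $\operatorname{Cov}(\sigma_x,\sigma_y)\le G_b(x-y)$ under $\nu_{\Lambda,b,h}$.*

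*Proof.* For the first two claims it suffices to treat $S=\{y\}$. The difference of the means is largest when $h_y=\infty$ and $h'_y=-\infty$. By [6, Theorem 1.1], it is then largest when the field vanishes off $y$. In that case it equals $2\nu_{\Lambda,b,0}(\sigma_x\sigma_y)$, which is at most $2G_b(x-y)$ by Griffiths' inequality. The two measures are ordered, and a monotone coupling disagrees at $x$ with probability at most $G_b(x-y)$. This gives the second claim. The third is [6, Corollary 1.3] combined with Griffiths' inequality. $\square$

**Lemma 2.2.** *For $\beta\ge\beta_c$ and summable $g\ge0$,*
$$\log\mu^+\big(e^{\sigma(g)}\big)\le m(\beta)\|g\|_1+C\sum_xg(x)\,\Gamma g(x).$$

*Proof.* By approximation we may assume that $g$ has finite support. Add a constant field $t>0$. The Gibbs measure is then unique, hence ergodic and the limit of the measures on tori. The infrared bound [10], which allows an arbitrary single-spin distribution, gives $\operatorname{Var}\sigma(g)\le C\sum_x g(x)\Gamma g(x)$. There is no contribution from zero momentum, by ergodicity. By the GHS inequality [11], the second derivative of $s\mapsto\log\mathbb E e^{s\sigma(g)}$ is non-increasing for $s\ge0$. Integrate twice and let $t\downarrow0$, so that the measure converges to $\mu^+$. $\square$

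Lemma 2.1 concerns high temperatures. To apply it when $\beta>\beta_c$, we write a Gibbs measure as a mixture of high-temperature models in random fields. Let $0<b<\beta_c<\beta$ and $\delta=\beta-b$. Given $\sigma$, attach an observation $O_e$ to each edge $e=uv$ by one of the following rules. The auxiliary randomness is independent over edges and independent of $\sigma$.

- **(P)** Select $e$ with probability $1-e^{-2\delta}$. If $e$ is selected and $\sigma_u=\sigma_v=\pm1$, put $O_e=\pm\infty$. Otherwise put $O_e=0$.
- **(G)** Put $O_e=\delta(\sigma_u+\sigma_v)+\sqrt\delta\,Z_e$, where $Z_e$ is standard normal.

In both cases set $h_x=\sum_{e\ni x}O_e$. For fixed auxiliary randomness, $h$ is an increasing function of $\sigma$. Rule (P) is a partial Edwards–Sokal coupling, see [12]. Rule (G) is a Hubbard–Stratonovich transformation. Bauerschmidt and Dagallier [3] combined such a transformation with [6] to prove log-Sobolev inequalities.

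**Lemma 2.3.** *Let $\sigma$ have a Gibbs law $\mu$. Under either rule, $\mathbb E\,\nu_{\Lambda,b,h}\to\mu$ weakly as $\Lambda\uparrow\mathbb Z^d$.*

*Proof.* As a function of $(\sigma_u,\sigma_v)$, the likelihood of $O_e$ is proportional to
$$\exp\big(-\delta\sigma_u\sigma_v+O_e(\sigma_u+\sigma_v)\big),$$
with our convention for infinite fields. By Bayes' formula, the law of $\sigma|_\Lambda$ given all observations and the spins outside $\Lambda$ is $\nu_{\Lambda,b,\bar h}$, where
$$\bar h_x=h_x+b\sum_{y\sim x,\ y\notin\Lambda}\sigma_y .$$
The fields $\bar h$ and $h$ differ only on the inner boundary of $\Lambda$. Since $G_b$ is summable, Lemma 2.1 shows that the total variation distance between the corresponding marginals on any fixed finite set tends to zero uniformly. $\square$

We will couple two measures $\nu,\nu'$ on $\{-1,1\}^\Lambda$ by *revealing* sites in stages. At each stage we choose a set of unrevealed sites, depending on the past. We sample both configurations there from some coupling of their current conditional laws. Let $\nu_k$ be $\nu$ conditioned on its own spins revealed in the first $k$ stages. Then $\nu_k(F)$ is a martingale for every function $F$, and likewise $\nu'_k(F)$. In particular, every such procedure produces a coupling of $\nu$ and $\nu'$.

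## 3 Phases that agree and yet differ

Van den Berg [4] proved that two Gibbs measures of a nearest-neighbour model coincide if *independent* samples almost surely have only finite disagreement clusters. Van den Berg and Maes [5] used instead a coupling that reveals sites from the boundary inwards. In both cases the coupling cannot look beyond a surface before producing agreement on it. Häggström's counterexample [13] shows that some restriction is necessary. Jonasson [16] pursued related questions about arbitrary monotone couplings of Bernoulli percolations.

For Markov chains, the effect of dropping the restriction is known exactly.

**Theorem 3.1** (Hirscher and Martinsson [14]). *Consider any coupling of two copies of a Markov chain on a countable state space, started in $x$ and $y$. Then*
$$\|P^n(x,\cdot)-P^n(y,\cdot)\|_{\mathrm{TV}}\le1-\tfrac12\,\mathbb P(\text{the copies meet by time }n).$$
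*Among finite chains whose copies can be coupled to meet almost surely, the limit of the left-hand side has supremum $\frac12$.*

The limit here is the total variation distance between the two laws on the tail $\sigma$-field. Distinct extremal Gibbs measures are at distance $1$ on that $\sigma$-field. An analogue of Theorem 3.1 for lattice models, with any limit smaller than $1$, would therefore make arbitrary couplings usable in uniqueness proofs. Our main result rules this out for the Ising model.

**Theorem 3.2.** *For every $d\ge7$ there are $\beta_1>\beta_c$ and $C<\infty$ such that the following holds for all $\beta\in(\beta_c,\beta_1)$. Any two Gibbs measures $\mu,\mu'$ of the Ising model on $\mathbb Z^d$ have a coupling under which*
$$\mathbb P\big(\text{a path of disagreement leads from }x\text{ to distance }r\big)\le C e^{-r^{1/4}} \tag{3}$$
*for all $x\in\mathbb Z^d$ and $r\in\mathbb N$. For $\mu=\mu^+$ and $\mu'=\mu^-$, the coupling can be chosen monotone and translation invariant. In particular, the plus and minus phases are segregated.*

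A monotone coupling of $\mu^+$ and $\mu^-$ disagrees at each site with probability $m(\beta)$, the least possible value. So finite clusters are obtained without any additional disagreement.

Some upper bound on $\beta$ is necessary, as a Peierls argument shows.

**Proposition 3.3.** *If $d\ge2$ and $\tanh\beta>\frac{35}{36}$, then every coupling of $\mu^+$ and $\mu^-$ almost surely has an infinite disagreement cluster.*

*Proof.* In the Edwards–Sokal coupling, a sample of $\mu^\pm$ equals $\pm1$ on the infinite clusters of a wired random-cluster configuration. That configuration dominates Bernoulli bond percolation with parameter $p=\tanh\beta$, see [12]. We can thus extend any coupling of the two phases by two Bernoulli($p$) percolations, such that every infinite path open in both is a path of disagreement.

Work in a coordinate plane. Call a dual circuit blocking if each edge it crosses is closed in at least one of the percolations. A given circuit of length $n$ is blocking with probability at most $2\cdot2^n(1-p)^{n/2}$, since one percolation must close at least half of these edges. At most $n3^n$ circuits of length $n$ surround the origin, and $6\sqrt{1-p}<1$. So almost surely only finitely many blocking circuits surround the origin, and there is an infinite path open in both percolations. $\square$

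## 4 A simple example with continuous spins

If the phases of a model form a continuum, one can move between them gradually. Consider the $O(N)$ model with $N\ge2$ and $\beta>0$. Its spins lie on the unit sphere of $\mathbb R^N$, and its weight is $\exp(\beta\sum\sigma_x\cdot\sigma_y)$, the sum being over edges. The cases $N=2$ and $N=3$ are the XY and Heisenberg models. Let $e^{tJ}$ be the rotation by the angle $t$ in the first two coordinates. For a Gibbs measure $\mu$ of this model, let $\mu_t$ be the Gibbs measure obtained by applying $e^{tJ}$ to all spins.

The proof below realizes this rotation by a jump process. The idea of dynamics that rotate Gibbs states comes from Maes and Shlosman [18] and from Jahnel and Külske [15], who used jump dynamics for discretized spins.

**Proposition 4.1.** *For $t\ge0$, the measures $\mu$ and $\mu_t$ have a coupling whose disagreement set is contained in a Bernoulli site percolation with parameter $1-e^{-2d\beta t}$.*

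*Proof.* Let $\gamma_x$ denote expectation over $\sigma_x$ under its Gibbs law given all other spins. Let $\partial_x$ be the derivative under rotation of $\sigma_x$ alone. Put
$$M=2d\beta,\qquad a_x=\beta\,(J\sigma_x)\cdot\sum_{y\sim x}\sigma_y,$$
so that $|a_x|\le M$. Integration by parts on the sphere gives $\gamma_x(\partial_xF)=-\gamma_x(a_xF)$. In particular $\gamma_x(a_x)=0$, so $1-a_x/M$ is a probability density with respect to $\gamma_x$.

Let each site resample its spin from this density at the times of its own Poisson clock of rate $M$. This defines a Feller semigroup $(P_t)$ with generator
$$LF=\sum_x\big[\gamma_x\big((M-a_x)F\big)-MF\big].$$
The smooth local functions form a core, by [17, Theorem I.3.9] and approximation. Since $\mu_t$ is a Gibbs measure, each such function satisfies
$$\mu_t(LF)=-\sum_x\mu_t(a_xF)=\sum_x\mu_t(\partial_xF)=\frac{d}{dt}\mu_t(F).$$
The integrated identity extends to the whole domain of $L$. Hence $s\mapsto\mu_s(P_{t-s}F)$ is constant, and $\mu P_t=\mu_t$. The configurations at times $0$ and $t$ can differ only at sites whose clock has rung. $\square$

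For $d\ge3$ and large $\beta$ there is an extremal Gibbs measure with non-zero mean spin at the origin [10]. We may take this mean along the first axis. For $0<2d\beta t<1/(2d-1)$ the percolation above is subcritical, so $\mu$ and $\mu_t$ are mutually singular and segregated.

The Ising model has no such rotation carrying one phase into the other, and it needs a different construction. From now on, $d\ge7$.

## 5 Thinning out the disagreement

**Definition 2.** A summable function $f\ge0$ is *admissible* if, for all $x$,
$$\Gamma f(x)\le1\qquad\text{and}\qquad\sum_{w\sim x}\big(\Gamma f(w)\big)^2\le f(x).$$

The typical example is a small multiple of $\langle x\rangle^{-4}$, suitably damped at infinity. An exponential moment bound for $D(f)$ then says that $D$ has at most of order $r^4$ points in a ball of radius $r$. The same exponent arises from tree-graph inequalities, which were obtained for the FK-Ising model in [8]. We get it by applying a martingale estimate to the exploration of van den Berg and Maes [5].

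**Lemma 5.1.** *Let $b<\beta_c$, and let $h\ge h'$ differ only on $S\subset\Lambda$. There is a monotone coupling of $\nu_{\Lambda,b,h}$ and $\nu_{\Lambda,b,h'}$ whose disagreement set $D$ satisfies*
$$\mathbb E\,e^{D(f)/2}\le\exp\Big(2\sum_{y\in S}G_bf(y)\Big)$$
*for all admissible $f$.*

*Proof.* Reveal sites one at a time, coupling the two spins monotonically. This is possible because the conditional laws remain ordered. First reveal all sites of $S$. Then continue as long as some unrevealed site is adjacent to a revealed disagreement, and reveal such a site next. When this stops, the unrevealed spins have the same conditional law in both copies, and we sample them identically.

Let $E$ be the set of sites revealed before this last step. Every site of $E$ lies in $S$ or has a neighbour in $D$. By admissibility and $G_b\le\Gamma$,
$$\sum_{w\in E}\big(G_bf(w)\big)^2\le\sum_{y\in S}G_bf(y)+D(f). \tag{4}$$

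Let $\nu_k,\nu'_k$ be the conditional laws after $k$ steps. Consider the martingale
$$M_k=\tfrac12\big[\nu_k(\sigma(f\mathbf 1_\Lambda))-\nu'_k(\sigma(f\mathbf 1_\Lambda))\big].$$
It equals $D(f)$ when the exploration stops, and $M_0\le\sum_{y\in S}G_bf(y)$ by Lemma 2.1.

Suppose that $w$ is revealed next. By Lemma 2.1 again, the possible values of $\nu_{k+1}(\sigma(f\mathbf 1_\Lambda))$ differ by at most $2G_bf(w)$, and the same holds for $\nu'_{k+1}$. Given the past, $M_{k+1}-M_k$ therefore lies in an interval of length $2G_bf(w)$. Hoeffding's lemma bounds its conditional exponential moment by $\exp(\frac12(G_bf(w))^2)$. Optional stopping gives
$$\mathbb E\exp\Big(D(f)-\tfrac12\sum_{w\in E}\big(G_bf(w)\big)^2\Big)\le\exp\Big(\sum_{y\in S}G_bf(y)\Big).$$
Now insert (4). $\square$

**Proposition 5.2.** *Let $\beta_c<\beta\le\frac32\beta_c$. Any two Gibbs measures $\mu,\mu'$ have a coupling whose disagreement set $D$ satisfies*
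$$\log\mathbb E\,e^{D(f)/4}\le C\,m(\beta)\|f\|_1+C(\beta-\beta_c)^2\sum_{x,y}\frac{f(x)f(y)}{\langle x-y\rangle} \tag{5}$$
*for all admissible $f$. If $\mu=\mu^+$, the coupling can be chosen monotone.*

*Proof.* Assume first that $\mu=\mu^+$. In this case we prove (5) with $D(f)/2$ in the exponent. Take any monotone coupling $(\sigma,\sigma')$ of $\mu^+$ and $\mu'$, and let $D_0$ be its disagreement set. Put $b=2\beta_c-\beta$, so that
$$\delta=\beta-b=2(\beta_c-b)=2(\beta-\beta_c).$$
Apply rule (P) to both configurations, selecting the same edges. This gives fields $h\ge h'$, which can differ only at endpoints of selected edges that meet $D_0$. Given the fields, use the coupling of Lemma 5.1 in a box $\Lambda$, and call its disagreement set $D$.

Edges are selected independently, each with probability at most $2\delta$, and $G_bf\le1$. Averaging the bound of Lemma 5.1 over the selection gives
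$$\mathbb E\big[e^{D(f)/2}\,\big|\,\sigma,\sigma'\big]\le\prod_{uv:\ \{u,v\}\cap D_0\ne\emptyset}\exp\big(C\delta\,(G_bf(u)+G_bf(v))\big)\le e^{D_0(g)},$$
where $g=C\delta\,AG_bf$.

By monotonicity, $D_0(g)=\frac12(\sigma(g)-\sigma'(g))$. The law of $-\sigma'$ is a Gibbs measure and so is dominated by $\mu^+$. The Cauchy–Schwarz inequality and Lemma 2.2 yield
$$\log\mathbb E\,e^{D_0(g)}\le\log\mu^+\big(e^{\sigma(g)}\big)\le m(\beta)\|g\|_1+C\sum_xg(x)\,\Gamma g(x).$$
By (1), we have $\|g\|_1\le C\|f\|_1$ and $g\le C\delta\,\Gamma f$. Since $d\ge7$, two applications of (2) give
$$\Gamma*\Gamma*\Gamma(x)\le C\langle x\rangle^{6-d}\le C\langle x\rangle^{-1}.$$
This proves the required bound uniformly in $\Lambda$.

Extend both new configurations by $+1$ outside $\Lambda$, and take a subsequential weak limit of their joint law as $\Lambda\uparrow\mathbb Z^d$. By Lemma 2.3, the limit is a monotone coupling of $\mu^+$ and $\mu'$. The bound persists because $D(f)$ is a continuous function of the pair of configurations.

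For general $\mu$, couple each of $\mu$ and $\mu'$ in this way to one sample of $\mu^+$. The disagreement set of the resulting pair is contained in the union of the two disagreement sets. Hence (5) follows from the Cauchy–Schwarz inequality. $\square$

## 6 Closing the walls

The disagreement set of Proposition 5.2 may well percolate. We will use it only to generate a pair of fields, this time by rule (G). Because the set is thin, the two fields turn out to be almost indistinguishable from the spins on a large piece of a hyperplane.

Let $R$ be a large integer, to be fixed at the end, and put $T=R^{1/20}$. For $i\in\mathbb Z^d$, define the *block* $B_i$ and its neighbourhood by
$$B_i=Ri+\{0,\dots,R-1\}^d,\qquad B_i^*=\bigcup_{|j-i|\le1}B_j .$$
The *walls* form the set $W$ of sites that have a coordinate divisible by $R$. Put $W_i=W\cap B_i$ and $\rho(x)=1+\operatorname{dist}(x,W)$.

**Definition 3.** The index $i$ is *good* for a set $D$ if
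$$\max_{y\in B_i^*}\sum_{z\in D\cap B_i^*}\langle y-z\rangle^{-4}\le T\qquad\text{and}\qquad\sum_{y\in D\cap B_i^*}\rho(y)^{-2/5}\le T R^{18/5}.$$
Otherwise it is *bad*. A finite set $I\subset\mathbb Z^d$ is *sparse* if $\sum_{i\in I}\langle j-i\rangle^{-1}\le2$ for all $j\in\mathbb Z^d$.

Subsets of sparse sets are sparse. We need three lemmas. The first says that bad indices are rare.

**Lemma 6.1.** *Let $\varepsilon>0$. For every sufficiently large $R$, the following holds for all $\beta>\beta_c$ sufficiently close to $\beta_c$. If a random set $D$ satisfies (5) for all admissible $f$, then for every sparse $I$,*
$$\mathbb P(\text{all }i\in I\text{ are bad for }D)\le\varepsilon^{|I|}.$$

*Proof.* Constants denoted by $C_R$ may depend on $d$ and $R$. Define
$$w_y(x)=\Big(1+\frac{|x-y|}R\Big)^{-1},\qquad\varphi_y(x)=\langle x-y\rangle^{-4}w_y(x)^{d-3},\qquad\psi_i=R^{-18/5}\rho^{-2/5}\mathbf 1_{B_i^*}.$$
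The *test functions* for $i$ are the functions $\varphi_y$ for $y\in B_i^*$, with centre $y$, and the function $\psi_i+\varphi_{Ri}$, with centre $Ri$. There are $(3R)^d+1$ of them. If $i$ is bad, then one of them satisfies $D(f)\ge4^{3-d}T$.

We claim that a test function $f$ with centre $y$ satisfies
$$\varphi_y(x)\le f(x)\le C_R\langle x-y\rangle^{-d-1},\qquad \Gamma f(x)\le C\langle x-y\rangle^{-2}w_y(x)^{d-4}. \tag{6}$$
Only the last bound needs an argument. Direct summation gives $\|\varphi_y\|_1\le CR^{d-4}$, and (2) gives $\Gamma\varphi_y(x)\le C\langle x-y\rangle^{-2}$.

On $B_i^*$, the function $\rho^{-2/5}$ is at most the sum of $(1+\operatorname{dist}(\cdot,H))^{-2/5}$ over $4d$ hyperplanes $H\subset W$. For each $H$, slice $B_i^*$ into layers parallel to $H$. A layer has $(3R)^{d-1}$ sites, and for every $x$ the sum of $\Gamma(x-\cdot)$ over it is at most $CR$. Since $\sum_{k=0}^{3R}(1+k)^{-2/5}\le CR^{3/5}$, we obtain
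$$\|\psi_i\|_1\le CR^{d-4},\qquad\Gamma\psi_i\le CR^{-2}.$$
This proves (6) when $|x-y|\le4R$.

Now let $|x-y|>4R$. The sites $z$ with $|z-x|\ge|x-y|/2$ contribute at most $CR^{d-4}|x-y|^{2-d}$ to $\Gamma f(x)$. At all other sites, $\psi_i(z)=0$ and $\varphi_y(z)\le C\varphi_y(x)$, so these contribute at most $C|x-y|^2\varphi_y(x)$. Both terms obey the bound in (6), and the claim follows.

Choose a test function $f_i$, with centre $y_i$, for each $i\in I$. For $x\in B_j$ we have $w_{y_i}(x)\le3\langle j-i\rangle^{-1}$. Sparseness therefore gives $\sum_iw_{y_i}\le6$ everywhere. By (6), $\sum_i\Gamma f_i\le C$. By the Cauchy–Schwarz inequality and $2d-9\ge d-3$,
$$\Big(\sum_i\Gamma f_i\Big)^2\le6\sum_i\frac{(\Gamma f_i)^2}{w_{y_i}}\le C\sum_i\langle\cdot-y_i\rangle^{-4}w_{y_i}^{2d-9}\le C\sum_if_i .$$
The values of $\Gamma f_i$ at neighbouring sites are within a constant factor of each other. Hence $f=\theta\sum_if_i$ is admissible for some $\theta>0$ that depends only on $d$.

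The upper bound on $f_i$ in (6) gives $\|f\|_1\le C_R|I|$ and
$$\sum_z\frac{f(z)}{\langle x-z\rangle}\le C_R\sum_i\langle x-y_i\rangle^{-1}\le C_R\sum_iw_{y_i}(x)\le C_R .$$
The right-hand side of (5) is thus at most $C_R\big(m(\beta)+(\beta-\beta_c)^2\big)|I|$. By (1), this is at most $|I|$ when $\beta$ is close enough to $\beta_c$, depending only on $d$ and $R$.

Markov's inequality and a union bound over the choices of test functions now give
$$\mathbb P(\text{all }i\in I\text{ are bad})\le\Big[\big((3R)^d+1\big)\exp\big(1-4^{2-d}\theta R^{1/20}\big)\Big]^{|I|}.$$
The bracket tends to zero as $R\to\infty$. $\square$

For the rest of the proof, put
$$b=\beta_c-R^{-19/10},\qquad\beta_c<\beta\le\beta_c+R^{-19/10},\qquad\delta=\beta-b\le2R^{-19/10}. \tag{7}$$
By (1), correlations at inverse temperature $b$ decay on the scale $R^{19/20}$, which is much smaller than a block. The second lemma shows that agreement can be enforced on the walls of a good block.

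**Lemma 6.2.** *Let $\varepsilon>0$ and let $R$ be sufficiently large. Suppose that $i$ is good for $D$, that $B_i\subset\Lambda$, and that $v$ is a function with $|v|\le2\delta A\mathbf 1_{D\cap B_i^*}$. Let $h,h'\in[-\infty,\infty]^\Lambda$ satisfy $h=h'+v$ at all sites of $\Lambda$ at distance less than $R$ from $B_i$. Then the marginals of $\nu_{\Lambda,b,h}$ and $\nu_{\Lambda,b,h'}$ on $W_i$ are within total variation distance $\varepsilon$.*

*Proof.* By Lemma 2.1 and (1), replacing $h$ by $h'+v$ changes the marginal on $W_i$ by at most
$$R^d\sum_{|z|\ge R}Ce^{-cR^{-19/20}|z|},$$
which tends to zero as $R\to\infty$.

It remains to compare the endpoints of the family $\nu_s=\nu_{\Lambda,b,h'+sv}$, $0\le s\le1$. Fix $s$. Let $X_y$ be the conditional expectation of $\sigma_y$ under $\nu_s$, given the spins on $W_i$. If $E$ is an event determined by these spins, then
$$\Big|\frac d{ds}\nu_s(E)\Big|=\Big|\operatorname{Cov}\Big(\mathbf 1_E,\sum_{y\in\Lambda}v(y)X_y\Big)\Big|\le\operatorname{Var}\Big(\sum_{y\in\Lambda}v(y)X_y\Big)^{1/2}. \tag{8}$$

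We bound the covariances of the $X_y$ in two ways. First, each $X_y$ is an increasing function of the configuration. Apply the FKG inequality both to $\nu_s$ and to its conditional laws given the spins on $W_i$. The law of total covariance and Lemma 2.1 then give
$$0\le\operatorname{Cov}(X_y,X_z)\le\operatorname{Cov}(\sigma_y,\sigma_z)\le C\langle y-z\rangle^{-5}.$$

Second, condition on the spins of $W_i$ one at a time. By Lemma 2.1, the step at $w$ changes the conditional expectation of $\sigma_y$ by a martingale increment of variance at most $\Gamma(y-w)^2$. The set $W_i$ lies in $d$ hyperplanes, each at distance at least $\rho(y)-1$ from $y$. Hence
$$\operatorname{Var}X_y\le\sum_{w\in W_i}\Gamma(y-w)^2\le C\rho(y)^{3-d}\le C\rho(y)^{-4}.$$
Since $|X_z|\le1$, it follows that $\operatorname{Cov}(X_y,X_z)\le C\rho(y)^{-2}$.

The geometric mean of the two bounds, with weights $\frac45$ and $\frac15$, is
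$$0\le\operatorname{Cov}(X_y,X_z)\le C\rho(y)^{-2/5}\langle y-z\rangle^{-4}.$$
The right-hand side changes by a bounded factor if $y$ or $z$ moves to a neighbour. The assumption on $v$ and the goodness of $i$ therefore yield
$$\operatorname{Var}\Big(\sum_yv(y)X_y\Big)\le C\delta^2\sum_{y,z\in D\cap B_i^*}\rho(y)^{-2/5}\langle y-z\rangle^{-4}\le C\delta^2T^2R^{18/5}\le CR^{-1/10}.$$
Integrating (8) over $s$ completes the proof. $\square$

The third lemma explains why estimates for sparse sets suffice. It is a version of the binary tree embeddings used by Sznitman and by Ráth [19] for random interlacements. A *3-path* is a finite sequence in $\mathbb Z^d$ whose consecutive points are at distance at most $3$. Put $\ell_n=10^{n+1}$ and $K=81^d$.

**Lemma 6.3.** *For every $a\in\mathbb Z^d$ and $n\ge0$ there is a family $\mathcal I_n(a)$ of at most $K^{3\cdot2^n-2}$ sparse sets, each with $2^n$ points, that has the following property. Every 3-path that starts within distance $\ell_n$ of $a$ and ends at distance greater than $5\ell_n$ from $a$ contains a member of $\mathcal I_n(a)$.*

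*Proof.* Let $\mathcal I_0(a)$ consist of the singletons within distance $\ell_0$ of $a$. Let $\mathcal I_{n+1}(a)$ consist of all unions $I_1\cup I_2$ with $I_1\in\mathcal I_n(a_1)$ and $I_2\in\mathcal I_n(a_2)$, where
$$a_1,a_2\in a+\ell_n\mathbb Z^d,\qquad|a_1-a|,\ |a_2-a|\le40\ell_n,\qquad|a_1-a_2|\ge18\ell_n .$$
There are at most $K^2$ choices of $(a_1,a_2)$, so the bound on the size of the family follows by induction.

Again by induction, the members of $\mathcal I_n(a)$ lie within distance $5\ell_n$ of $a$. The sets $I_1$ and $I_2$ above are therefore at least $8\ell_n$ apart, and a ball of radius at most $\ell_n$ meets at most one of them. It follows that each $I\in\mathcal I_n(a)$ has $2^n$ points, of which at most $2^k$ lie in any ball of radius $\ell_k$. Thus
$$\sum_{i\in I}\langle j-i\rangle^{-1}\le1+\sum_{k\ge0}\frac{2^{k+1}}{\ell_k}\le2,$$
and $I$ is sparse.

The covering property is clear for $n=0$. Given a 3-path as in the statement for $n+1$, let $p_1$ be its first point. Let $p_2$ be its first point at distance at least $30\ell_n$ from $a$. For $k=1,2$, choose $a_k\in a+\ell_n\mathbb Z^d$ within distance $\ell_n$ of $p_k$. This pair satisfies the conditions above, and the path ends at distance greater than $5\ell_n$ from both points. The induction hypothesis applies to the parts of the path starting at $p_1$ and at $p_2$. $\square$

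**Proof of Theorem 3.2.** Choose $\varepsilon$ with $2\varepsilon K^3\le e^{-1}$. Fix $R$ so large that Lemmas 6.1 and 6.2 apply and $b>0$ in (7). Then choose $\beta_1>\beta_c$ such that Proposition 5.2, Lemma 6.1 and (7) apply to all $\beta\in(\beta_c,\beta_1)$. These choices depend only on $d$.

*The construction.* Sample $(\sigma,\sigma')$ from the coupling of Proposition 5.2, and let $D$ be its disagreement set. Apply rule (G) to both configurations, with the parameters (7) and the same normal variables. The resulting fields satisfy
$$h-h'=\delta A(\sigma-\sigma').$$
Condition on $\sigma,\sigma',h,h'$, and let $\Lambda$ be a box that is a union of blocks. We construct a coupling $(\tau,\tau')$ of $\nu_{\Lambda,b,h}$ and $\nu_{\Lambda,b,h'}$ by visiting the blocks $B_i\subset\Lambda$ in a fixed order.

1. If $i$ is bad for $D$, or if some $j$ with $|j-i|=1$ has already failed in the sense of step 2, reveal nothing.
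2. Otherwise reveal $\tau$ and $\tau'$ on $W_i$, using a maximal coupling of their current conditional laws. We say that $i$ *fails* if they differ somewhere on $W_i$.

After all blocks have been visited, reveal the remaining sites using any coupling of the conditional laws.

If $\mu=\mu^+$, all of this can be done monotonically. In that case $h\ge h'$, so the conditional laws are ordered as long as the revealed spins are. Two ordered laws $\alpha\succeq\alpha'$ have a coupling that is both maximal and monotone. Indeed, subtracting their common part $\alpha\wedge\alpha'$ from both preserves the order, and Strassen's theorem applies to the remainders.

*Failures are rare.* Suppose that step 2 is carried out for $i$, and put
$$v=\delta A\big((\sigma-\sigma')\mathbf 1_{B_i^*}\big).$$
The current conditional laws are given by the fields $h$ and $h'$, changed to $\pm\infty$ at the revealed sites. Consider a site at distance less than $R$ from $B_i$. If it is unrevealed, the two fields differ there by exactly $v$. If it is revealed, it belongs to a neighbouring block that did not fail, so both fields have the same infinite value.

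Lemma 6.2 therefore applies, and $i$ fails with conditional probability at most $\varepsilon$ given the whole past. Consequently, given $D$, any $k$ specified indices all fail with probability at most $\varepsilon^k$.

Call an index *defective* if it is bad or fails. By Lemma 6.1, every sparse $I$ satisfies
$$\mathbb P(\text{all }i\in I\text{ are defective})\le\sum_{I'\subset I}\varepsilon^{|I'|}\varepsilon^{|I\setminus I'|}=(2\varepsilon)^{|I|}. \tag{9}$$

*Long paths need many defects.* If $\tau$ and $\tau'$ differ somewhere on $W_i$, then some index within distance $1$ of $i$ is defective.

Let $x\in B_a$, and suppose that a path of disagreement between $\tau$ and $\tau'$ leads from $x$ to distance $6\ell_nR$. Each component of $\mathbb Z^d\setminus W$ is a cube inside one block $B_j$. Its neighbouring sites lie in $B_j$ and in the blocks $B_{j+e_k}$, where $e_1,\dots,e_d$ are the coordinate vectors. Successive visits of the path to $W$ therefore occur in blocks whose indices are at distance at most $1$. The first of these indices is within distance $1$ of $a$. The last is within distance $1$ of the index of the block in which the path ends.

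Replace each of these indices by a defective index within distance $1$. This gives a 3-path of defective indices. It starts within distance $2$ of $a$ and ends at distance at least $6\ell_n-3>5\ell_n$ from $a$. By Lemma 6.3 and (9), the probability that such a path exists is at most
$$K^{3\cdot2^n}(2\varepsilon)^{2^n}\le e^{-2^n}.$$
For $r\ge60R$, take the largest $n$ with $6\ell_nR\le r$. Then $2^n\ge(r/600R)^{3/10}$. This proves (3) for $(\tau,\tau')$, with a constant that depends only on $d$.

*The infinite-volume limit.* Extend $\tau$ and $\tau'$ by $+1$ outside $\Lambda$, and take a subsequential weak limit of their unconditional joint law as $\Lambda\uparrow\mathbb Z^d$. By Lemma 2.3, the limit is a coupling of $\mu$ and $\mu'$. The event in (3) depends on finitely many sites, so (3) holds in the limit for every $x$. Monotonicity passes to the limit as well.

Finally, let $\mu=\mu^+$ and $\mu'=\mu^-$. These measures are translation invariant, so every translate of our coupling is again a monotone coupling of them that satisfies (3). Averaging over the translations in a growing box and taking a subsequential limit gives a translation invariant coupling with the same properties. $\square$

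**Remark.** Given the fields, the final coupling reveals sites in the usual way. It escapes the argument of [5] because the fields carry information from both sides of every wall.

We have not settled the Ising model in dimensions $2\le d\le6$. The assumption $d>6$ enters through the finiteness of $\Gamma*\Gamma*\Gamma$ in Proposition 5.2. It enters again in Lemma 6.2, where $\Gamma$ must decay faster than $\langle x\rangle^{-4}$. It is also open whether the set of inverse temperatures at which $\mu^+$ and $\mu^-$ are segregated is an interval.
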